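\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Qbar{{\overline{\Q}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{proptwo}{Proposition 2}
\newtheorem*{thmthree}{Theorem 3}

\begin{document}

\title[Factoring sparse polynomials by linear algebra]
{Finding the low degree factors of bivariate sparse polynomials by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Avenda\~no, Krick and Sombra proved that the irreducible factors of
degree $\le d$ of a bivariate polynomial over a number field, and their
multiplicities, can be found deterministically in time polynomial in $d$
and in the sparse length of the input. We give a short proof of this
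theorem and of its analogue for non-binomial factors over $\Qbar$. It
rests on a gap theorem with gap $2dt^2$, where $t$ is the number of
terms, which follows from Cramer's rule and a count of lattice points in
parallelograms. It needs no heights, valuations or Puiseux series.
\end{abstract}

\maketitle

\section*{Introduction}

Polynomials over number fields can be factored in polynomial time when
they are given by the list of all their coefficients
\cite{LLL82,Len87}. The situation changes when
$$
f=\sum_{i=1}^t a_ix^{\alpha_i}y^{\beta_i}\in K[x,y]
$$
is given in {\it sparse} (or lacunary) form, that is, by its $t$ non-zero
terms with the exponents written in binary. The complete factorization
may then be exponentially longer than the input, and one asks only for
the factors of small degree. Let $\ell$ be the bit length of this
description of $f$ together with that of the number field $K$. Our
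purpose is to give a simple proof of the following theorem of
M.~Avenda\~no, T.~Krick and M.~Sombra \cite[Thms~1 and~3.4]{AKS07}.

\begin{thmone}
Given a number field $K$, a non-zero sparse polynomial $f\in K[x,y]$ and
an integer $d\ge1$, one can list the irreducible factors of $f$ over $K$
of degree at most $d$, each with its multiplicity, deterministically in
$(d\cdot\ell)^{O(1)}$ bit operations.
\end{thmone}

The subject began with the algorithm of F.~Cucker, P.~Koiran and S.~Smale
for integer roots \cite{CKS99}. H.W.~Lenstra Jr.\ settled the univariate
case \cite{Len99}. E.~Kaltofen and P.~Koiran treated linear factors in
two variables \cite{KaKo05} and then, independently of \cite{AKS07},
factors of bounded degree in several variables \cite{KaKo06}. Each of
these works depends on a {\it gap theorem}: if $f$ is a sum of pieces
whose exponents are far apart, then a low degree factor of $f$, apart
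from some explicit exceptions, divides every piece. In \cite{AKS07} this
is deduced from the lower bounds of F.~Amoroso and S.~David for the
height of points on a curve \cite{AmDa00,AmDa03}.

A.~Chattopadhyay, B.~Grenet, P.~Koiran, N.~Portier and Y.~Strozecki
discovered that for linear factors a Wronskian can replace heights
\cite{CGKPS13}, and Grenet extended their method to all degrees
\cite{Gre14,Gre16}. His proof of Theorem~1 is the simplest earlier one
that we know, and the closest to ours. It expands a root $\phi(x)$ of the
unknown factor as a Puiseux series and bounds the valuation of
$f(x,\phi(x))$ with a Wronskian, a resultant and the Newton--Puiseux
theorem. This gives one gap theorem for each possible valuation of
$\phi$. Two of them, attached to non-parallel edges of the Newton polygon
of the factor, are then combined according to the position of these
edges, and the algorithm runs through the possible pairs of directions;
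see \cite[\S4]{Gre14}.

\medskip
We keep the Wronskian and replace the rest by one dimension count. The
idea can be seen on a relation with three terms. Suppose that
$$
c\,x^{\alpha}y^{\beta}+c'x^{\alpha'}y^{\beta'}=1
$$
on an irreducible curve $p=0$ of degree $d$. Differentiating along the
curve gives a second linear equation,
$$
P\cdot c\,x^{\alpha}y^{\beta}+P'\cdot c'x^{\alpha'}y^{\beta'}=0,
$$
where $P=\alpha\,yp_y-\beta\,xp_x$ and $P'=\alpha'yp_y-\beta'xp_x$. The
exponents have become coefficients. If the system is non-degenerate, then
$c\,x^\alpha y^\beta=P'/(P'-P)$ is a quotient of polynomials of degree
$\le d$. Unless $p$ is a binomial, this forces $\alpha$ and $\beta$ to be
small: otherwise a thin strip in the direction $(\alpha,\beta)$ would
contain too many monomials for them to be linearly independent on the
curve, and yet no multiple of $p$ fits into such a strip.

In general the argument shows that $f$ may be cut wherever its exponents
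are at distance at least $2dt^2$ (Theorem~\ref{gap}). Both coordinates
are bounded at once, and a single decomposition of $f$ serves for all the
non-binomial factors. The pieces have degree $O(dt^3)$. Compared with the
bound $O(d^4t^2)$ of \cite{Gre14}, this gains in $d$ and loses in $t$. It
yields the following estimate.

\begin{proptwo}
Let $f\in\Qbar[x,y]$ have $t\ge1$ terms. The product of its non-binomial
irreducible factors of degree at most $d$, taken with their
multiplicities, has degree less than $4dt^3$.
\end{proptwo}

The same gap theorem also gives the second algorithm of Avenda\~no, Krick
and Sombra \cite[Thms~3 and~3.5]{AKS07}.

\begin{thmthree}
Given $K$, $f$ and $d$ as in Theorem~1, one can list the non-binomial
irreducible factors of $f$ over $\Qbar$ of degree at most $d$, each with
its multiplicity, deterministically in $(d\cdot\ell)^{O(1)}$ bit
operations.
\end{thmthree}

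Like the algorithms of \cite{AKS07} and \cite{Gre14,Gre16}, ours are
reductions to dense factorization and to Lenstra's univariate algorithm,
the latter being needed only for products of binomials. The reductions
are proved in full.

Several of our ingredients come from elsewhere. Solving a differentiated
linear relation by Cramer's rule is the method of J.F.~Voloch
\cite{Vol85} and of W.D.~Brownawell and D.W.~Masser \cite{BrMa86} for
unit equations in function fields. A gap theorem could also be derived
from their inequality, which we do not use. Degree bounds for Wronskians
of monomials along a plane curve appear in \cite{KPT15}. Our dimension
count is a variant of the classical proof of B\'ezout's inequality by
Hilbert functions. Multiplicities are detected by derivatives, as in
\cite{Len99,Gre14}, and the treatment of products of binomials is that of
\cite{AKS07,KaKo06}, in the form given in \cite[\S3]{Gre16}. Our
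contribution is the gap theorem as stated here and its short proof.

\medskip
Section~\ref{supports} fixes the notation and recalls some elementary
facts. The gap theorem is proved in Section~\ref{gapsection}, and the
three statements above are deduced from it in Section~\ref{algorithms}.

\section{Supports and Wronskians}\label{supports}

We work in the ring $R:=\Qbar[x^{\pm1},y^{\pm1}]$. An irreducible
$p\in\Qbar[x,y]$ which is not a monomial remains prime in $R$, and its
multiplicity $\mult_p(g)$ in a polynomial $g$ is the same in both rings.

For $u=(\alpha,\beta)\in\Z^2$ put $X^u:=x^\alpha y^\beta$ and
$\|u\|:=\max\{|\alpha|,|\beta|\}$. The {\it support}
$\supp(g)\subset\Z^2$ of $g\in R$ is the set of its exponents. For
$S\subset\R^2$ let
$$
L(S):=\{g\in R:\supp(g)\subset S\}.
$$
Then $L(S)\cdot L(T)\subset L(S+T)$. If $S$ is convex, its dilates
satisfy $iS+jS=(i+j)S$ for $i,j\ge0$.

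\subsection{Widths}\label{widths}

The {\it width} of a non-zero $g\in R$ with respect to a linear form
$\lambda$ on $\R^2$ is the difference between the largest and the
smallest value of $\lambda$ on $\supp(g)$. Widths add under
multiplication: in the grading defined by $\lambda$, the top component of
a product is the product of the top components, and likewise at the
bottom.

We call $g$ {\it flat} if its support lies on a line, that is, if it has
width zero for some $\lambda\ne0$. Equivalently, $g=X^wh(X^a)$ for some
$w\in\Z^2$, a primitive vector $a\in\Z^2$ and a univariate polynomial $h$
with $h(0)\ne0$. As $h$ splits over $\Qbar$, an irreducible
$p\in\Qbar[x,y]$ is flat exactly when it is a {\it binomial}, by which we
mean that it has at most two terms.

\subsection{Parallelograms}

For linearly independent $a,b\in\Z^2$ put $\Pi(a,b):=[0,1)\,a+[0,1)\,b$.
A translate of this parallelogram contains exactly one point from each
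class of $\Z^2$ modulo $\Z a+\Z b$. Hence
\begin{equation}\label{count}
\dim L(T)=|\det(a,b)|\qquad\text{for every translate $T$ of }\Pi(a,b).
\end{equation}

\begin{lem}\label{box}
If $p$ is not flat, there are linearly independent vectors $v_1,v_2$,
each a difference of two exponents of $p$, such that $\supp(p)$ lies in a
translate $Q$ of $[0,1]\,v_1+[0,1]\,v_2$.
\end{lem}

\begin{proof}
Choose the differences $v_1,v_2$ so that $|\det(v_1,v_2)|$ is maximal,
hence positive. Any difference of exponents $v=s_1v_1+s_2v_2$ has
$|s_1|=|\det(v,v_2)/\det(v_1,v_2)|\le1$, and likewise $|s_2|\le1$. So on
$\supp(p)$ each coordinate in the basis $v_1,v_2$ stays in an interval of
length $1$.
\end{proof}

\subsection{Wronskians}\label{wronskians}

Let $D$ be a derivation of a field $F$, with kernel $k$. We need the
classical criterion that if $g_1,\dots,g_r\in F$ are linearly independent
over $k$, then
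$$
W(g_1,\dots,g_r):=\det(D^jg_i)_{0\le j<r,\ 1\le i\le r}\ne0.
$$
It follows by induction from the identity
$$
W(g_1,\dots,g_r)=g_1^r\,W\big(D(g_2/g_1),\dots,D(g_r/g_1)\big),
$$
since the $r-1$ arguments on the right are again independent over $k$.

\section{The gap theorem}\label{gapsection}

\begin{teo}\label{gap}
Let $f\in\Qbar[x,y]$ have $t$ terms and let $d\ge1$. Suppose that
$f=f_1+\cdots+f_m$ with non-zero $f_i$, and that $\|u-u'\|\ge2dt^2$
whenever $u$ and $u'$ are exponents of two different pieces $f_i$. Then
$$
\mult_p(f)=\min_i\,\mult_p(f_i)
$$
for every irreducible non-binomial $p\in\Qbar[x,y]$ of degree at most $d$.
\end{teo}

Fix such a $p$ for the rest of the section. We write $\equiv$ for
congruence modulo $pR$, and linear independence is understood over
$\Qbar$. Take $v_1,v_2$ and $Q$ from Lemma~\ref{box}, and note that
$\|v_1\|,\|v_2\|\le d$. Since $p$ is not flat, its partial derivative
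$p_y$ is non-zero and of smaller degree, so
\begin{equation}\label{py}
yp_y\not\equiv0.
\end{equation}

The proof has two steps. The first expresses a monomial which occurs in a
linear relation as a quotient of small polynomials.

\begin{lem}\label{cramer}
Let $X^{u_1},\dots,X^{u_r}$ be linearly independent modulo $p$, and
suppose that
$$
c_1X^{u_1}+\cdots+c_rX^{u_r}\equiv1
$$
with $c_i\in\Qbar$ and $c_1\ne0$. Put $n:=\binom r2$. Then
$X^{u_1}B\equiv A$ for some $A,B\in L(nQ)$ with $B\not\equiv0$.
\end{lem}

\begin{proof}
The derivation $D:=xy\,(p_y\partial_x-p_x\partial_y)$ of $R$ satisfies
$$
Dp=0,\qquad
D(x^\alpha y^\beta)=(\alpha\,yp_y-\beta\,xp_x)\,x^\alpha y^\beta.
$$
As $xp_x,yp_y\in L(Q)$, it maps $L(S)$ into $L(S+Q)$ for every $S$. Hence
$$
D^jX^{u_i}=P_{ji}X^{u_i}\qquad\text{with }P_{ji}\in L(jQ).
$$
Since $Dp=0$, we may apply $D$ to congruences. We obtain the linear
system
$$
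\sum_{i=1}^rP_{ji}\cdot c_iX^{u_i}\equiv
\begin{cases}1&\text{for }j=0,\\ 0&\text{for }1\le j<r.\end{cases}
$$
Let $B$ be the determinant of $(P_{ji})$, and let $C$ be the minor
obtained by deleting the row $j=0$ and the column $i=1$. Both lie in
$L(nQ)$, because $1+\cdots+(r-1)=n$. Cramer's rule gives
$c_1X^{u_1}B\equiv C$, and we take $A:=C/c_1$.

It remains to see that $B\not\equiv0$. The derivation $D$ acts on the
fraction field $F$ of $R/pR$, and $B$ is a monomial times
$W(X^{u_1},\dots,X^{u_r})$. By Subsection~\ref{wronskians} it is enough
to check that the kernel of $D$ on $F$ is $\Qbar$. If it contained some
$g\notin\Qbar$, then $D$ would vanish on $\Qbar(g)$, hence on its
separable algebraic extension $F$. But $Dx=xyp_y\not\equiv0$
by~(\ref{py}).
\end{proof}

The second step shows that such a monomial has small exponents.

\begin{lem}\label{strip}
Let $u\in\Z^2$ and let $n\ge0$ be an integer. If $X^uB\equiv A$ with
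$A,B\in L(nQ)$ and $B\not\equiv0$, then $\|u\|\le4nd$.
\end{lem}

\begin{proof}
Put $\delta:=|\det(v_1,v_2)|$. It suffices to prove that
$|\det(u,v)|\le2n\delta$ for $v\in\{v_1,v_2\}$, since then
$u=s_1v_1+s_2v_2$ with $|s_1|,|s_2|\le2n$. We may assume that
$\det(u,v)\ne0$. For an integer $N\ge1$ put $V:=L(\Pi(Nu,v))$, and let
$E$ be the image of $B^NV$ in $R/pR$. We estimate $\dim E$ in two ways.

With respect to the linear form $\det(u,\cdot)$, the non-zero elements of
$V$ have width less than $|\det(u,v)|$. The width of $p$, and hence of
its non-zero multiples, is at least $|\det(u,v)|$, because $v$ is a
difference of exponents of $p$. Thus $V\cap pR=0$. As $p$ is prime and
does not divide $B$, we get from~(\ref{count})
$$
\dim E=\dim V=N\,|\det(u,v)|.
$$

On the other hand, every monomial in $V$ has the form $X^{ju+w}$ with
$0\le j<N$ and $w\in\Pi(u,v)\cap\Z^2$, and
$$
B^NX^{ju+w}\equiv A^jB^{N-j}X^w\in L\big(nNQ+\Pi(u,v)\big).
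$$
Fix an integer $c\ge2$, independent of $N$, such that $\Pi(u,v)$ lies in
a translate of $c\,\Pi(v_1,v_2)$, and put $M:=nN+c$. Then $nNQ+\Pi(u,v)$
lies in a translate $T$ of $M\,\Pi(v_1,v_2)$, so $E$ is contained in the
image of $L(T)$. Moreover $T=Q+T'$ for a translate $T'$ of
$(M-1)\,\Pi(v_1,v_2)$, so $L(T)$ contains the subspace $p\,L(T')$, whose
image is zero. By~(\ref{count}),
$$
\dim E\le M^2\delta-(M-1)^2\delta<2(nN+c)\,\delta.
$$
Divide both estimates by $N$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Among the monomials of $f$ choose a maximal family
$X^{u_1},\dots,X^{u_r}$ which is linearly independent modulo $p$. Every
monomial $X^u$ of $f$ satisfies a congruence
$X^u\equiv\sum_ic_iX^{u_i}$. Dividing by $X^u$ and applying the two
lemmas, we find that
$$
\|u_i-u\|\le4d\binom r2<2dt^2\qquad\text{whenever }c_i\ne0.
$$
So the congruence involves only monomials from the same piece as $X^u$.
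The images in $R/pR$ of the spaces $L(\supp(f_1)),\dots,L(\supp(f_m))$
are therefore spanned by disjoint parts of an independent family, and
their sum is direct. The operator $\theta:=y\partial_y$ preserves each of
these spaces. Hence, for every $j\ge0$,
$$
\theta^jf\equiv0\iff\theta^jf_i\equiv0\ \text{ for all }i.
$$
Finally, $\theta(p^eh)=p^{e-1}(e\,yp_y\,h+p\,\theta h)$, so by~(\ref{py})
the operator $\theta$ lowers any positive multiplicity of $p$ by exactly
one. Thus, for $g\ne0$, the number $\mult_p(g)$ is the least $j$ such
that $\theta^jg\not\equiv0$, and the theorem follows.
\end{proof}

\section{Computing the factors}\label{algorithms}

We use the encodings of \cite{Len99,AKS07}. A number field is given by
the minimal polynomial of an integral generator, and its elements by
their rational coordinates in the power basis. A factor over $\Qbar$ is
returned with a finite extension of $K$ containing its coefficients, and
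it stands for all its conjugates over $K$. Irreducible polynomials are
scaled so that their lexicographically leading coefficient is $1$. Both
$t$ and the bit lengths of the exponents of $f$ are at most $\ell$.

We call three known deterministic algorithms. In each of them, $K$ is
part of the input.
\begin{itemize}
\item[(A)] The irreducible factors of degree $\le d$ of a non-zero sparse
polynomial in $K[z]$, with their multiplicities, can be computed in time
polynomial in $d$ and the input length \cite{Len99}.
\item[(B)] A non-zero dense polynomial in $K[x,y]$ can be factored over
$K$ in polynomial time \cite[Thm~3.26]{Len87}.
\item[(C)] An irreducible factor over $\Qbar$ of a dense irreducible
polynomial in $K[x,y]$ can be computed in polynomial time
\cite[Thm~11]{Kal95}.
\end{itemize}
The last one is needed only for Theorem~3.

\subsection{Products of binomials}\label{flat}

We first find the flat irreducible factors of $f$ over $K$ of degree
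$\le d$. The multiplicities of $x$ and $y$ are read from the exponents.
Every other such factor has the form $X^wh(X^a)$, where $a\in\Z^2$ is
primitive with $\|a\|\le d$, and $h\in K[z]$ has degree $\le d$ and
$h(0)\ne0$.

Fix $a$, up to sign. Grouping the terms of $f$ along the lines parallel
to $a$, write
$$
f=\sum_jX^{w_j}g_j(X^a),\qquad g_j\in K[z],\quad g_j(0)\ne0,
$$
with the $w_j$ on distinct lines. The $g_j$ have $t$ terms in all, their
coefficients are those of $f$, and their degrees are at most $\deg(f)$.
If $a,b$ is a basis of $\Z^2$, then $K[x^{\pm1},y^{\pm1}]$ is the ring of
Laurent polynomials in $X^a$ and $X^b$, and the sum above is the
expansion of $f$ in powers of $X^b$. Therefore $h(X^a)$ is irreducible in
this ring if and only if $h$ is irreducible, and in that case its
multiplicity in $f$ is $\min_j\mult_h(g_j)$.

So we apply (A) to each $g_j$. For every common factor $h$ found, we
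multiply $h(X^a)$ by the Laurent monomial which makes it a polynomial
prime to $xy$, and we keep the result if its degree is at most $d$. There
are $O(d^2)$ choices of $a$, so the cost is $(d\cdot\ell)^{O(1)}$.

\subsection{Factors over the ground field}\label{rational}

Join two exponents $u,u'$ of $f$ by an edge when $\|u-u'\|<2dt^2$. The
connected components of this graph give, in polynomial time, a
decomposition
$$
f=X^{w_1}f_1+\cdots+X^{w_m}f_m,\qquad m\le t,
$$
with $f_i\in K[x,y]$ prime to $xy$, whose summands satisfy the hypothesis
of Theorem~\ref{gap}. Two exponents in the same component are linked by
fewer than $t$ edges, so each $f_i$ has degree less than $2dt^3$ in each
variable.

\begin{proof}[Proof of Proposition~2]
Take for $K$ a number field containing the coefficients of $f$. By
Theorem~\ref{gap} the product in question divides $f_1$, and
$\deg(f_1)<4dt^3$.
\end{proof}

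Let $q\in K[x,y]$ be irreducible and let $p$ be an irreducible factor of
$q$ over $\Qbar$. Then $q$ is the product of the distinct conjugates of
$p$ over $K$, and $\mult_q(g)=\mult_p(g)$ for every non-zero
$g\in K[x,y]$. The conjugates have the same support, so by the additivity
of widths $q$ is flat if and only if $p$ is a binomial.
Theorem~\ref{gap} therefore gives
\begin{equation}\label{descent}
\mult_q(f)=\mult_p(f)=\min_i\,\mult_q(f_i)
\qquad\text{if $q$ is not flat and }\deg(p)\le d.
\end{equation}

\begin{proof}[Proof of Theorem~1]
The flat factors were found in Subsection~\ref{flat}. The $f_i$ have
dense length $(d\cdot\ell)^{O(1)}$, so (B) factors all of them within the
allowed time. Let $\mathcal F$ be the list of their common non-flat
irreducible factors $q$, and put $e_q:=\min_i\mult_q(f_i)$.
By~(\ref{descent}), the non-flat irreducible factors of $f$ of degree
$\le d$ are exactly the $q\in\mathcal F$ of degree $\le d$, and their
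multiplicities are the $e_q$.
\end{proof}

\subsection{Factors over the algebraic closure}

The list $\mathcal F$ also contains the information needed over $\Qbar$.

\begin{proof}[Proof of Theorem~3]
Compute $\mathcal F$ and the $e_q$ as above. For every $q\in\mathcal F$,
whatever its degree, use (C) to find an irreducible factor $p$ of $q$
over $\Qbar$. If $\deg(p)\le d$, return $p$ with multiplicity $e_q$. This
is a non-binomial factor of $f$, and by~(\ref{descent}) its multiplicity
is correct.

Conversely, a non-binomial irreducible factor $p$ of $f$ over $\Qbar$ of
degree $\le d$ divides some irreducible $q\in K[x,y]$. This $q$ is not
flat, and it belongs to $\mathcal F$ by~(\ref{descent}), so the conjugacy
class of $p$ is returned. Since $\mathcal F$ has total dense length
$(d\cdot\ell)^{O(1)}$, the running time is $(d\cdot\ell)^{O(1)}$.
\end{proof}

\end{document}
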